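\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\I{\mathbb{I}}
\def\A{\mathcal{A}}
\def\O{\mathcal{O}}
\def\g{\mathfrak{g}}
\def\U{\mathbf{U}}
\def\dU{\dot{\mathbf{U}}}
\def\one{\mathbf{1}}
\def\Fr{\mathrm{Fr}}

\title{Frobenius centers of quantum symmetric spaces via growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Song and Zhang proved that the quantized coordinate algebra of a symmetric space $S$, at a root of unity of suitable odd order $\ell$, is projective of rank $\ell^{\dim S}$ over the classical coordinate algebra, and is a Poisson order whose fibres are constant along $T$-leaves. We give a short proof of this theorem in the same generality, replacing their integral localization by a dimension count. The quantum and classical algebras have the same Hilbert function, and the Frobenius map multiplies degrees by $\ell$. Projectivity follows from a Leibniz rule for the $\ell$-th divided powers.
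\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $G$ be a connected complex reductive group. Fix an odd integer $\ell>0$, not divisible by $3$ if $G$ has a factor of type $G_2$, and a primitive $\ell$-th root of unity $\epsilon$. For simply connected $G$, De Concini--Lyubashenko \cite{DCL94} showed that the quantized coordinate algebra $\O_\epsilon[G]$ is projective of rank $\ell^{\dim G}$ over a central copy of $\O[G]$, and they related its fibres to the Poisson geometry of $G$.

Now let $\theta$ be an involution of $G$, and put $S=G/G^\theta$. The quantization of $\O[S]$ was studied by Letzter \cite{Let03}, and Bao--Song \cite{BS24} gave it an integral form. Song--Zhang \cite{SZ26} recently proved the analogue of the theorem of De Concini--Lyubashenko for the specialization $\O_\epsilon[S]\subseteq\O_\epsilon[G]$.

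\subsection{Goal}

Our purpose is to give a simpler proof of their result, which is \cite[Theorem A]{SZ26}. Fix a $\theta$-split pair $(T,B)$ of a maximal torus and a Borel subgroup. It determines the standard Poisson structures on $G$ and $S$. A \emph{$T$-leaf} is a set $T\cdot\mathcal L$, where $\mathcal L$ is a symplectic leaf.

\begin{mainthm}[Proposition~\ref{prop:center}; Theorems~\ref{thm:proj} and~\ref{thm:poisson}]\label{thm:A}
The dual quantum Frobenius map $\Fr^*:\O[G]\hookrightarrow\O_\epsilon[G]$ restricts to an embedding of $\O[S]$ into the center of $\O_\epsilon[S]$, with the following properties.
\begin{enumerate}
\item The $\O[S]$-module $\O_\epsilon[S]$ is finitely generated and projective of rank $\ell^{\dim S}$.
\item $\O_\epsilon[S]$ is a Poisson order over $\O[S]$, and the induced bracket on $\O[S]$ is the standard one.
\item Up to isomorphism, the fibre algebra $\O_\epsilon[S]/\Fr^*(\mathfrak m_p)\O_\epsilon[S]$ at a point $p\in S$ depends only on the $T$-leaf through $p$.
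\end{enumerate}
\end{mainthm}

\subsection{A dimension count}

The substantial part of Theorem~\ref{thm:A} is (1). To prove it, Song--Zhang establish an integral Iwasawa decomposition and quantize the open $B$-orbit of $S$ by means of dual PBW bases. They identify this quantization with an Ore localization of the quantum symmetric space. They then evaluate $\Fr^*$ on root vectors to obtain a basis over the open orbit, and transport the basis to the translates of that orbit.

None of these constructions is needed here. Put $A=\O_\epsilon[S]$ and $R=\Fr^*(\O[S])$. We filter matrix coefficients by the Euclidean norms of the weights that they involve, and find
\begin{equation}\label{eq:growth}
\dim A_{\le n}=d(n),\qquad \dim R_{\le n}=d(n/\ell),\qquad d(n)\sim Cn^{\dim S}\quad(C>0).
\end{equation}
Part (1) then takes three short steps.
\begin{itemize}
\item By \eqref{eq:growth}, the rank of $A$ over $R$ is at most $\ell^{\dim S}$.
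\item The $\ell$-th divided powers lift the vector fields of the $G$-action on $S$ to operators on $A$. As a result, the modules $RA_{\le n}$ and their quotients by one another are projective. Their ranks are bounded, so $A=RA_{\le n}$ for large $n$.
\item By a formula involving the antipode, an embedding of $A$ into a free $R$-module of the same rank raises degrees by a bounded amount. So \eqref{eq:growth} also bounds the rank from below.
\end{itemize}
Everything that we take from the theory of quantum symmetric pairs is stated in Section~\ref{sec:qsp}. The same results are used in \cite{SZ26}, except that $\imath$divided powers take the place of \cite[Corollary 6.20]{BW18}. No result of \cite{SZ26} is assumed. Their localization theorem has other applications, to PI degrees and quantum Schubert cells, which we do not reprove.

\subsection{Relation with earlier work}

The first equality in \eqref{eq:growth} is a numerical version of the good filtration of Bao--Song \cite{BS24}. We prove it directly, using the idea behind \cite[Lemma 6.2]{BW18} that a Weyl module is cyclic over the $\imath$quantum group. The second step adapts the classical proof that a coherent sheaf with a connection is locally free; cf.\ \cite[Proposition 8.8]{Kat70}. Deducing projectivity from equivariance is a familiar method \cite{Tak79,Skr07}, applied to $\O_\epsilon[G]$ in \cite[Section 9.5]{LTV26}. The antipode formula of the third step is the usual device from the theory of Hopf modules. What is new is the combination of these tools with \eqref{eq:growth}, which gives finite generation and the exact rank without a chart.

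For the central embedding and for parts (2) and (3) we follow the route of \cite{SZ26}, which goes back to \cite{DCL94,BG03}. The comparison of Poisson brackets is quoted in \cite{SZ26} from the simply connected case in \cite{DCL94}. We obtain it for all reductive groups from the computation that proves centrality.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and lists the results that we quote. Section~\ref{sec:growth} introduces the filtration and computes its Hilbert function. Theorem~\ref{thm:A} is proved in Section~\ref{sec:root}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Modified quantum groups}

Let $X$ and $Y$ be the character and cocharacter lattices of $T$. Let $\alpha_i$ $(i\in\I)$ be the simple roots, $\Phi^+$ the positive roots, $X^+$ the dominant weights and $W$ the Weyl group. We write $\langle i,\lambda\rangle$ for $\langle\alpha_i^\vee,\lambda\rangle$, and $\lambda\le\mu$ if $\mu-\lambda\in\sum_i\N\alpha_i$.

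Our conventions for the quantum group $\U$ are those of \cite{Lus94}, with $q_i=q^{i\cdot i/2}$. Let $V(\mu)$ be the simple $\U$-module of highest weight $\mu\in X^+$. Put $\A=\Z[q^{\pm1}]$. For a commutative $\A$-algebra $k$, let $\dU_k$ be the modified quantum group over $k$. It is generated by the elements $E_i^{(a)}\one_\lambda$ and $F_i^{(a)}\one_\lambda$ with $a\ge0$. A subscript $\xi\in\{1,\epsilon\}$ refers to $k=\C$ with $q\mapsto\xi$. We also use the principal ideal domain $\Lambda=\C[q^{\pm1}]$. The following facts are standard.

\begin{itemize}
\item[(U1)] $\dU_k$ is spanned by the elements $x^+\one_\kappa x^-$, where $x^+$ is a monomial in the $E_i^{(a)}$ and $x^-$ is a monomial in the $F_i^{(a)}$ \cite[23.2]{Lus94}.
\item[(U2)] Let $\mu\in-X^+$. The quotient of $\dU_\xi\one_\mu$ by the left ideal generated by all $F_i^{(a)}\one_\mu$ with $a>0$ and all $E_i^{(a)}\one_\mu$ with $a>-\langle i,\mu\rangle$ has dimension $\dim V(-\mu)$ \cite[23.3]{Lus94}.
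\item[(U3)] For $\lambda\in X$ and $c\in\N$, the left ideal generated by all $E_i^{(a)}\one_\lambda$ and $F_i^{(a)}\one_\lambda$ with $a>c$ contains all but finitely many canonical basis elements of $\dU_k\one_\lambda$ \cite[23.3, 25.2.1]{Lus94}.
\item[(U4)] The set of weights of a finite-dimensional unital $\dU_\xi$-module is $W$-stable \cite[5.2.7, 41.2]{Lus94}.
\end{itemize}

Call a pair $(a,\lambda)\in\Z\oplus X$ \emph{divisible} if it lies in $\ell(\Z\oplus X)$. The quantum Frobenius map $\Fr:\dU_\epsilon\to\dU_1$ is the surjective algebra homomorphism given, for $Z\in\{E_i,F_i\}$, by
\[
\Fr(Z^{(a)}\one_\lambda)=
\begin{cases}
Z^{(a/\ell)}\one_{\lambda/\ell}&\text{if $(a,\lambda)$ is divisible},\\
0&\text{otherwise}.
\end{cases}
\]
It respects the comultiplication and the counit $\eta$. As in \cite{SZ26}, this is the map of \cite[35.1.9--35.1.10]{Lus94}, whose target has a weight lattice $X^\star\supseteq\ell X$, followed by the projection onto the summand with weights in $\ell X$.

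\subsection{Quantized coordinate algebras}

Let $\O_k[G]$ be the space of linear forms on $\dU_k$ that vanish on all but finitely many canonical basis elements. It is a Hopf algebra, free over $k$, and its formation commutes with base change \cite[3.1]{Lus09}. Its coproduct $\Delta f=\sum f_{(1)}\otimes f_{(2)}$ and counit $\varepsilon$ are given by
\[
f(xy)=\sum f_{(1)}(x)f_{(2)}(y),\qquad \varepsilon(f)=\sum_\lambda f(\one_\lambda),
\]
and we denote its antipode by $\mathsf S$. By \cite[3.1.5]{Lus94}, its product satisfies
\begin{equation}\label{eq:product}
\begin{aligned}
(fg)(E_i^{(m)}\one_\lambda)&=\sum q_i^{ab+b\langle i,\mu\rangle}\,f(E_i^{(a)}\one_\mu)\,g(E_i^{(b)}\one_\nu),\\
(fg)(F_i^{(m)}\one_\lambda)&=\sum q_i^{ab-a\langle i,\nu\rangle}\,f(F_i^{(a)}\one_\mu)\,g(F_i^{(b)}\one_\nu),
\end{aligned}
\end{equation}
where the sums run over $a+b=m$ and $\mu+\nu=\lambda$.

We identify $\O_1[G]$ with $\O[G]$ by \cite[Theorem 4.11]{Lus09}. The standard Poisson bracket $\{f,g\}$ is the value at $q=1$ of $[\tilde f,\tilde g]/(q-1)$, for any lifts $\tilde f,\tilde g\in\O_\Lambda[G]$.

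\subsection{Quantum symmetric pairs}\label{sec:qsp}

Let $(\I=\I_\circ\sqcup\I_\bullet,\tau)$ be the Satake diagram of $\theta$, and let $\Phi_\bullet$ be the root system of $\I_\bullet$. The involution $\theta$ is the identity on the root spaces of $\Phi_\bullet$, and it sends every other positive root to a negative root. Put $\breve X=(1-\theta)X$ and $\breve X^+=\breve X\cap X^+$, and write $\bar\lambda$ for the class of $\lambda$ in $X/\breve X$.

Let $\U^\imath\subseteq\U$ be the associated $\imath$quantum group, with the parameters used in \cite{BS24,SZ26}. Let $\dU^\imath_k$ be its modified form over $k$ \cite[3.7]{BW18}. It acts on $\dU_k$ from both sides. It contains idempotents $\one_\zeta$ for $\zeta\in X/\breve X$, which satisfy $\one_\lambda\one_\zeta=\one_\zeta\one_\lambda=\delta_{\bar\lambda,\zeta}\one_\lambda$ and $\eta(\one_\zeta)=\delta_{\zeta,0}$. The quantum symmetric space is
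\[
\O_k[S]=\{f\in\O_k[G]\mid f(xy)=\eta(y)f(x)\text{ for all }x\in\dU_k,\ y\in\dU^\imath_k\}.
\]
This is a subalgebra of $\O_k[G]$, because $\U^\imath$ is a coideal; see \cite{BS24}. We quote four results.

\begin{itemize}
\item[(S1)] $\O_1[S]=\O[S]$ as subalgebras of $\O[G]$ \cite[Theorem 4.8]{BS24}. (That paper uses the coset space on the opposite side.)
\item[(S2)] For $\mu\in\breve X^+$, the module $V(\mu)$ contains a vector $w_\mu\neq0$ such that $yw_\mu=\eta(y)w_\mu$ for all $y\in\dU^\imath_\A$; see \cite[Section 3]{Let03} and \cite[Theorem 4.9]{BS24}.
\item[(S3)] For $i\in\I$, $a>0$ and $\zeta\in X/\breve X$, there is an $\imath$divided power $B^{(a)}_{i,\zeta}\in\dU^\imath_\A\one_\zeta$ such that
\[
B^{(a)}_{i,\zeta}\one_\lambda\in F_i^{(a)}\one_\lambda+\sum_{\kappa>\lambda-a\alpha_i}\one_\kappa\dU_\A\one_\lambda
\qquad\text{whenever }\bar\lambda=\zeta;
\]
see \cite[Theorem 5.1]{BW21}.
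\item[(S4)] $\Fr$ restricts to a map $\dU^\imath_\epsilon\to\dU^\imath_1$. That is, for each $y\in\dU^\imath_\epsilon$ there is $y'\in\dU^\imath_1$ with $\Fr(xy)=\Fr(x)y'$ for all $x\in\dU_\epsilon$ \cite[Theorem 4.1]{BSa21}.
\end{itemize}

\begin{remark}
Bao--Sale use Lusztig's target and assume that $L\cap\breve X=(1-\theta)L$ for $L=X^\star$. Song--Zhang observed that this is automatic. Indeed, if $L$ is any $\theta$-stable lattice between $\ell X$ and $X$, and $z\in L\cap\breve X$, then $(1-\theta)L$ contains $2z$ and $\ell z$, hence $z$. The case $L=\ell X$ shows that the projection onto weights in $\ell X$ respects the idempotents $\one_\zeta$. Their theorem therefore gives (S4) as stated.
\end{remark}

\section{Filtration and growth}\label{sec:growth}

In this section, we show that $\O_1[S]$ and $\O_\epsilon[S]$ have the same Hilbert function, and we determine its growth.

\subsection{The norm filtration}

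Fix a $W$-invariant Euclidean norm $|\cdot|$ on $X\otimes\R$. For a linear form $f$ on $\dU_k$, put
\[
P(f)=\{\lambda\in X\mid f(\dU_k\one_\lambda\dU_k)\ne0\}.
\]
For a $k$-submodule $M\subseteq\O_k[G]$ and a real number $n\ge0$, put
\[
M_{\le n}=\{f\in M\mid |\lambda|\le n\text{ for all }\lambda\in P(f)\}.
\]

\begin{lemma}\label{lem:filtration}
\leavevmode
\begin{enumerate}
\item A linear form $f$ lies in $\O_k[G]$ if and only if $P(f)$ is finite.
\item $\O_k[G]_{\le m}\,\O_k[G]_{\le n}\subseteq\O_k[G]_{\le m+n}$.
\item $P(f)$ is $W$-stable for $f\in\O_\xi[G]$.
\item $\Delta(\O_\xi[S]_{\le n})\subseteq\O_\xi[G]_{\le n}\otimes\O_\xi[S]_{\le n}$.
\item $P(f\circ\Fr)=\ell P(f)$ for $f\in\O_1[G]$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f\in\O_k[G]$, then $f(x\one_\lambda y)=\sum f_{(1)}(x)f_{(2)}(\one_\lambda)f_{(3)}(y)$, so $P(f)$ is finite. Conversely, suppose that $P(f)$ is finite. Then $f$ kills $\dU_k\one_\lambda$ for almost all $\lambda$, and for each remaining $\lambda$ it kills a left ideal as in (U3). This proves (1).

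Part (2) follows from $\Delta(\one_\lambda)=\sum_{\mu+\nu=\lambda}\one_\mu\otimes\one_\nu$. Part (3) follows from (U4), since $P(f)$ is the set of weights of the finite-dimensional module $\{f(\,\cdot\,x)\mid x\in\dU_\xi\}$. For (4), note that if $f\in\O_\xi[S]_{\le n}$, then $f(\,\cdot\,x)\in\O_\xi[G]_{\le n}$ and $f(x\,\cdot\,)\in\O_\xi[S]_{\le n}$ for all $x$. Finally, $\Fr$ maps $\dU_\epsilon\one_\lambda\dU_\epsilon$ onto $\dU_1\one_{\lambda/\ell}\dU_1$ if $\lambda\in\ell X$, and to zero otherwise. This gives (5).
\end{proof}

Expanding the squares shows that, for $\mu\in-X^+$,
\begin{equation}\label{eq:norm}
|\kappa|>|\mu|\ \text{ if }\kappa<\mu,
\qquad
|\mu+a\alpha_i|>|\mu|\ \text{ if }a>-\langle i,\mu\rangle.
\end{equation}

\begin{lemma}\label{lem:top}
Let $\mu\in-X^+$ and $f\in\O_\xi[S]_{\le|\mu|}$. If $f(\dU_\xi\one_\mu)=0$, then $\mu\notin P(f)$.
\end{lemma}

\begin{proof}
Put $J=\dU_\xi\one_\mu\dU_\xi$ and suppose that $f(J)\ne0$. Among the finitely many weights $\nu$ with $f(J\one_\nu)\ne0$, choose a minimal one. By (U1) and \eqref{eq:norm}, we have $f(z\one_\mu x^-\one_\nu)\ne0$ for some $z\in\dU_\xi$ and some monomial $x^-$. By hypothesis $x^-\ne1$. Splitting off its last factor, we obtain
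\[
f(xF_i^{(a)}\one_\nu)\ne0\qquad\text{with }a>0\text{ and }x\in J\one_{\nu-a\alpha_i}.
\]
Let $y=B^{(a)}_{i,\bar\nu}$. By (S3), the element $\one_{\nu-a\alpha_i}\,y\one_\lambda$ vanishes unless $\lambda\le\nu$, and it equals $F_i^{(a)}\one_\nu$ for $\lambda=\nu$. Hence $xy\in xF_i^{(a)}\one_\nu+\sum_{\lambda<\nu}J\one_\lambda$. Using the minimality of $\nu$ twice, we get
\[
f(xF_i^{(a)}\one_\nu)=f(xy)=\eta(y)f(x)=0,
\]
a contradiction.
\end{proof}

\subsection{The Hilbert function}

Define
\[
d(n)=\sum_{\mu\in\breve X^+,\ |\mu|\le n}\dim V(\mu).
\]

\begin{proposition}\label{prop:hilbert}
For $\xi\in\{1,\epsilon\}$, one has $\dim\O_\xi[S]_{\le n}=d(n)$, and the specialization map $\O_\Lambda[S]\to\O_\xi[S]$ is surjective.
\end{proposition}

\begin{proof}
List the elements of $-X^+$ of norm at most $n$ as $\mu_1,\dots,\mu_s$, in order of weakly increasing norm. The subspaces
\[
Q_j=\{f\in\O_\xi[S]\mid P(f)\subseteq W\mu_1\cup\dots\cup W\mu_j\}
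\]
increase from $Q_0=0$ to $Q_s=\O_\xi[S]_{\le n}$. Consider the restriction of forms in $Q_j$ to $\dU_\xi\one_{\mu_j}$. Its kernel is $Q_{j-1}$, by Lemmas~\ref{lem:top} and~\ref{lem:filtration}(3). Its image has dimension at most $\dim V(-\mu_j)$, by \eqref{eq:norm} and (U2). The image is zero if $\mu_j\notin\breve X$, because $f(x\one_\mu)=\eta(\one_{\bar\mu})f(x\one_\mu)$ for $f\in\O_\xi[S]$. Summing over $j$ gives $\dim\O_\xi[S]_{\le n}\le d(n)$.

For the reverse inequality, take the matrix coefficients $x\mapsto v^*(xw_\mu)$ provided by (S2), where $\mu\in\breve X^+$, $|\mu|\le n$, and $v^*$ runs over a basis of $V(\mu)^*$. They are linearly independent, as the $V(\mu)$ are simple and pairwise nonisomorphic. After clearing denominators they lie in $\O_\Lambda[S]_{\le n}$, which is therefore a free $\Lambda$-module of rank at least $d(n)$. This submodule of $\O_\Lambda[G]$ is defined by linear equations, so the quotient by it is torsion-free. Its reduction modulo $q-\xi$ thus embeds into $\O_\xi[S]_{\le n}$. Together with the upper bound, this proves both assertions.
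\end{proof}

\begin{lemma}\label{lem:weyl}
There is a constant $C>0$ such that $d(n)\sim Cn^{\dim S}$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $m=\operatorname{rank}\breve X$ and $L=|\Phi^+\setminus\Phi_\bullet|$. The involution $\theta$ exchanges in pairs the $2L$ root spaces outside $\Phi_\bullet$. So its $(-1)$-eigenspace in $\g=\operatorname{Lie}G$ has dimension $m+L$, and $\dim S=m+L$.

Let $\rho$ be the half sum of the positive roots. The coroots of $\Phi_\bullet$ vanish on $\breve X$, so Weyl's formula reads
\[
\dim V(\mu)=\prod_{\alpha\in\Phi^+\setminus\Phi_\bullet}\frac{\langle\alpha^\vee,\mu+\rho\rangle}{\langle\alpha^\vee,\rho\rangle},\qquad\mu\in\breve X^+.
\]
Let $\pi(\mu)=\prod_\alpha\langle\alpha^\vee,\mu\rangle/\langle\alpha^\vee,\rho\rangle$ be the part of degree $L$ of this polynomial. By Riemann sums, $n^{-m-L}d(n)$ converges to the integral of $\pi$ over the dominant part of the unit ball of $\breve X\otimes\R$. The function $\pi$ is nonnegative there. At $\mu=\rho-\theta\rho$, every $\alpha\in\Phi^+\setminus\Phi_\bullet$ satisfies $\langle\alpha^\vee,\mu\rangle=\langle\alpha^\vee-\theta\alpha^\vee,\rho\rangle>0$. Hence $\pi$ is positive on a nonempty open subset of the region, and the integral is positive.
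\end{proof}

\section{Specialization at roots of unity}\label{sec:root}

Throughout this section, $H=\O_\epsilon[G]$ and $A=\O_\epsilon[S]$. By Lemma~\ref{lem:filtration}(1) and (5), composition with $\Fr$ defines a map $\Fr^*:\O[G]\to H$. It is an injective bialgebra homomorphism, because $\Fr$ is surjective and respects the product, coproduct and counit. Put
\[
H_0=\Fr^*(\O[G]),\qquad R=\Fr^*(\O[S]).
\]
We identify these algebras with $\O[G]$ and $\O[S]$.

\subsection{The Frobenius center}

\begin{proposition}\label{prop:center}
The subalgebra $H_0$ is central in $H$, and $R\subseteq A$.
\end{proposition}

\begin{proof}
For $Z\in\{E_i,F_i\}$ and $u,v\in\O_k[G]$, formula \eqref{eq:product} gives
\begin{equation}\label{eq:comm}
[u,v](Z^{(m)}\one_\lambda)=\sum(q^{s}-q^{t})\,u(Z^{(a)}\one_\mu)\,v(Z^{(b)}\one_\nu),
\end{equation}
where the integers $s$ and $t$ depend bilinearly on the pairs $(a,\mu)$ and $(b,\nu)$. Take $u\in H_0$ and $v\in H$. In each term the first factor vanishes if $(a,\mu)$ is divisible, and the second vanishes if it is not. So all such commutators vanish on the generators of $\dU_\epsilon$. Their common kernel is a subalgebra, because $H_0$ is a subcoalgebra and
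\begin{equation}\label{eq:cocycle}
\Delta[u,v]=\sum[u_{(1)},v_{(1)}]\otimes u_{(2)}v_{(2)}+v_{(1)}u_{(1)}\otimes[u_{(2)},v_{(2)}].
\end{equation}
Hence $H_0$ is central.

Let $y$ and $y'$ be as in (S4). Taking $x=\one_0$ there shows that $\eta(y')=\eta(y)$. For $f\in\O[S]$, (S1) now gives $f(\Fr(xy))=f(\Fr(x)y')=\eta(y)f(\Fr(x))$. Thus $\Fr^*f\in A$.
\end{proof}

By Lemma~\ref{lem:filtration}(5), we have $R_{\le n}=\Fr^*(\O_1[S]_{\le n/\ell})$. So Proposition~\ref{prop:hilbert} and Lemma~\ref{lem:weyl} give \eqref{eq:growth}. In particular, for any constants $c$ and $c'$,
\begin{equation}\label{eq:ratio}
\lim_{n\to\infty}\frac{\dim A_{\le n+c}}{\dim R_{\le n+c'}}=\ell^{\dim S}.
\end{equation}

\subsection{Projectivity and rank}

Each element of $\g$ defines a vector field $\sigma$ on $S$, that is, a derivation of $R$. A \emph{lift} of $\sigma$ to an $R$-module $M$ is a $\C$-linear map $D:M\to M$ such that
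\[
D(ru)=\sigma(r)u+rD(u)\qquad(r\in R,\ u\in M).
\]

\begin{lemma}\label{lem:lift}
Every vector field coming from $\g$ has a lift to $A$ that preserves each $A_{\le n}$.
\end{lemma}

\begin{proof}
Linear combinations and commutators of lifts are again lifts. So it is enough to treat the Chevalley generators $e_i,f_i$ and the elements $h\in Y$. In these three cases, define a linear form $\delta$ on $H$ by letting $\delta(u)$ be
\[
\sum_\lambda u(E_i^{(\ell)}\one_\lambda),\qquad
\sum_\lambda u(F_i^{(\ell)}\one_\lambda),\qquad
\frac1\ell\sum_\lambda\langle h,\lambda\rangle\,u(\one_\lambda),
\]
respectively. On $H_0=\O[G]$, the form $\delta$ is the derivative at the identity along $e_i$, $f_i$ or $h$. When the first function in \eqref{eq:product} lies in $H_0$, only divisible pairs $(a,\mu)$ contribute, and the corresponding powers of $\epsilon$ equal $1$. Therefore
\[
\delta(ru)=\delta(r)\varepsilon(u)+\varepsilon(r)\delta(u)\qquad(r\in H_0,\ u\in H).
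\]
It follows that $D(u)=\sum\delta(u_{(1)})u_{(2)}$ satisfies $D(ru)=D(r)u+rD(u)$, and $D|_R$ is the required vector field. By Lemma~\ref{lem:filtration}(4), $D$ preserves each $A_{\le n}$.
\end{proof}

\begin{lemma}\label{lem:connection}
Let $M$ be a finitely generated $R$-module to which every vector field coming from $\g$ lifts. Then $M$ is projective.
\end{lemma}

\begin{proof}
Fix $p\in S$. The lifts extend to the localization $M_p$ by the quotient rule. Let $u_1,\dots,u_s$ be a minimal set of generators of $M_p$, and suppose that they are not linearly independent. Let $e$ be the least order of vanishing at $p$ of any coefficient in any relation among them. Then $e\ge1$, since the generating set is minimal. Say $\sum_j r_ju_j=0$ with $r_1$ of order $e$.

Since $G$ acts transitively on $S$, the vector fields coming from $\g$ span the tangent space at $p$. As the characteristic is zero, one of them, say $\sigma$, is such that $\sigma(r_1)$ has order $e-1$. Applying its lift $D$ gives
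\[
\sum_j\sigma(r_j)u_j+\sum_jr_jD(u_j)=0.
\]
Expressing each $D(u_j)$ in the generators, we obtain a relation in which the coefficient of $u_1$ has order $e-1$. This contradiction shows that $M_p$ is free.
\end{proof}

\begin{theorem}\label{thm:proj}
The $R$-module $A$ is finitely generated and projective of rank $\ell^{\dim S}$.
\end{theorem}

\begin{proof}
Since $S$ is irreducible, $R$ is a domain.

\emph{Step 1: the rank is at most $\ell^{\dim S}$.}
Suppose that $u_1,\dots,u_N\in A$ are linearly independent over $R$, and choose $c$ such that they lie in $A_{\le c}$. Then $\bigoplus_jR_{\le n}u_j\subseteq A_{\le n+c}$ for all $n$. So $N\le\ell^{\dim S}$ by \eqref{eq:ratio}.

\emph{Step 2: $A$ is finitely generated and projective.}
The $R$-modules $M_n=RA_{\le n}$ are finitely generated, and their union is $A$. They are preserved by the lifts of Lemma~\ref{lem:lift}. By Lemma~\ref{lem:connection}, the modules $M_n$ and $M_n/M_m$ are projective for all $n\ge m$. By Step 1 we may choose $m$ so that the rank of $M_m$ is maximal. Then each $M_n/M_m$ is projective of rank zero, hence zero. Thus $A=M_m$.

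\emph{Step 3: the rank is at least $\ell^{\dim S}$.}
Let $\phi:A\to R$ be $R$-linear. Define a $\C$-linear map $\phi':A\to H$ by
\[
\phi'(u)=\sum\mathsf S(u_{(1)})\,\phi(u_{(2)}),
\qquad\text{so that}\qquad
\phi(u)=\sum u_{(1)}\,\phi'(u_{(2)}).
\]
Since $\Delta(R)\subseteq H\otimes R$, for $r\in R$ we have
\[
\phi'(ru)=\sum\mathsf S(u_{(1)})\,\mathsf S(r_{(1)})\,r_{(2)}\,\phi(u_{(2)})=\varepsilon(r)\phi'(u).
\]
So $\phi'(A)=\phi'(A_{\le m})$ is finite-dimensional, and lies in $H_{\le c}$ for some $c$. The formula for $\phi$ and Lemma~\ref{lem:filtration}(2),(4) now give
\[
\phi(A_{\le n})\subseteq R_{\le n+c}\qquad\text{for all }n.
\]
Let $N$ be the rank of $A$. Being finitely generated and torsion-free, $A$ embeds in $R^N$. Applying the last inclusion to the $N$ components of an embedding, we find $c$ such that $\dim A_{\le n}\le N\dim R_{\le n+c}$ for all $n$. So $N\ge\ell^{\dim S}$ by \eqref{eq:ratio}.
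\end{proof}

\subsection{Poisson orders}

For $u,v\in H$ with $u$ central, choose preimages $\tilde u,\tilde v\in\O_\Lambda[G]$ and put
\begin{equation}\label{eq:beta}
\beta(\tilde u,v)=\frac{\epsilon}{\ell^2}\cdot\frac{[\tilde u,\tilde v]}{q-\epsilon}\bigg|_{q=\epsilon}\in H.
\end{equation}
Since $u$ is central, this is well defined and independent of $\tilde v$, and it is a derivation in $v$. If $v$ is also central, it is independent of $\tilde u$ as well, and we write $\beta(u,v)$. The same definition applies to $H\otimes H$.

\begin{lemma}\label{lem:bracket}
On $H_0=\O[G]$, the operation $\beta$ is the standard Poisson bracket.
\end{lemma}

\begin{proof}
Let $u,v\in H_0$. We first compare $\beta(u,v)$ and $\{u,v\}$ on a generator $Z^{(m)}\one_\lambda$ of $\dU_\epsilon$, using \eqref{eq:comm} for $\tilde u$ and $\tilde v$. Unless both $(a,\mu)$ and $(b,\nu)$ are divisible, at least two of the three factors of a term vanish at $q=\epsilon$. Such a term contributes nothing to \eqref{eq:beta}. If both pairs are divisible, then $s=\ell^2s'$ and $t=\ell^2t'$, where $s'$ and $t'$ are the exponents attached to $(a,\mu)/\ell$ and $(b,\nu)/\ell$. In this case
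\[
\frac{\epsilon}{\ell^2}\cdot\frac{q^{s}-q^{t}}{q-\epsilon}\bigg|_{q=\epsilon}
=s'-t'=\frac{q^{s'}-q^{t'}}{q-1}\bigg|_{q=1}.
\]
So the surviving terms are exactly those which, by \eqref{eq:comm}, compute the standard bracket on $\Fr(Z^{(m)}\one_\lambda)$. Hence $\gamma(u,v)=\beta(u,v)-\{u,v\}$ vanishes on the generators.

Next, $\Delta\beta(u,v)=\beta(\Delta u,\Delta v)$. Since $\Delta u$ and $\Delta v$ are central in $H\otimes H$, we may compute the right side from the preimages $\sum\widetilde{u_{(1)}}\otimes\widetilde{u_{(2)}}$ and $\sum\widetilde{v_{(1)}}\otimes\widetilde{v_{(2)}}$. This shows that \eqref{eq:cocycle} holds on $H_0$ with $\beta$ in place of the commutator. By the same argument at $q=1$ it holds for the standard bracket, and therefore for $\gamma$. The common kernel of the forms $\gamma(u,v)$ is thus a subalgebra of $\dU_\epsilon$ containing the generators. Hence $\gamma=0$.
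\end{proof}

Let $A'$ be an affine $\C$-algebra that is a finite module over a central subalgebra $R'$. Following \cite{BG03}, a \emph{Poisson order} structure on $A'$ over $R'$ is a linear map $\partial:R'\to\operatorname{Der}_\C(A')$ such that $(r,r')\mapsto\partial_r(r')$ is a Poisson bracket on $R'$. For $p\in S$, write $A(p)=A/\mathfrak m_pA$.

\begin{theorem}\label{thm:poisson}
The algebra $A$ is a Poisson order over $R$ inducing the standard bracket. If $p$ and $p'$ lie in the same $T$-leaf of $S$, then $A(p)\cong A(p')$ as algebras.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:proj}, $A$ is affine and finite over $R$. By Proposition~\ref{prop:hilbert}, every $u\in A$ has a preimage $\tilde u\in\O_\Lambda[S]$, and we may choose $u\mapsto\tilde u$ to be $\C$-linear. Put
\[
\partial_r(u)=\beta(\tilde r,u)\qquad(r\in R,\ u\in A).
\]
The element $[\tilde r,\tilde u]/(q-\epsilon)$ lies in $\O_\Lambda[S]$, because $\O_\Lambda[G]/\O_\Lambda[S]$ is torsion-free. So $\partial_r$ is a derivation of $A$. The same reasoning at $q=1$ shows that $\O[S]$ is closed under the standard bracket. By Lemma~\ref{lem:bracket}, $\partial_r(r')=\{r,r'\}$ for $r'\in R$. This proves the first assertion.

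The fibres are constant along symplectic leaves by \cite[Theorem 4.2]{BG03}. Since $A$ is projective, there is also the following direct argument; cf.\ \cite[Section 9]{DCL94}. Let $c:\mathbb D\to S$ be a holomorphic integral curve of a Hamiltonian vector field $\{r,\cdot\,\}$, defined on a disc. The pullback $c^*A$ is a holomorphic vector bundle of algebras, with fibres $A(c(z))$. The formula
\[
\nabla(\varphi\otimes u)=\frac{d\varphi}{dz}\otimes u+\varphi\otimes\partial_r(u)
\]
defines a connection on it, because $\frac{d}{dz}(r'\circ c)=\partial_r(r')\circ c$ for $r'\in R$. As $\nabla$ is a derivation, its flat sections form an algebra, and evaluation maps this algebra isomorphically onto every fibre. Any two points of a symplectic leaf are joined by a finite chain of such curves, so their fibres are isomorphic.

It remains to treat translation by $T$. For $t\in T$, the form $\chi_t(u)=\sum_\lambda\lambda(t)u(\one_\lambda)$ is a character of $H$, by \eqref{eq:product} with $m=0$. Its restriction to $H_0=\O[G]$ is evaluation at $t^\ell$. Hence $u\mapsto\sum\chi_t(u_{(1)})u_{(2)}$ is an algebra automorphism of $A$, with inverse given by $t^{-1}$, and it acts on $R$ as translation by $t^\ell$. It induces an isomorphism $A(t^\ell p)\cong A(p)$. Every element of $T$ is an $\ell$-th power, so the second assertion follows.
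\end{proof}

Proposition~\ref{prop:center} and Theorems~\ref{thm:proj} and~\ref{thm:poisson} together prove Theorem~\ref{thm:A}.

\end{document}
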